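# Galois groups and resonances for sums of transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attach a variable to every edge of a connected graph with $n$ vertices, and let $H$ be the corresponding linear combination of transpositions in $S_n$. We prove that the characteristic polynomial of $H$ in every irreducible $S_n$-module is irreducible. We also determine the commutator subgroup of the joint Galois group of these polynomials. This gives all linear relations between the eigenvalues of $H$. In particular, for almost all couplings the spin-$\frac12$ Heisenberg model on any connected graph has non-degenerate energy gaps. For $n\ge11$ its first resonance has order exactly $(n-1)(n-3)$.

&nbsp;

Let $\Gamma$ be a connected simple graph with vertices $1,\dots,n$, where $n\ge2$. For an edge $e=\{p,q\}$ write $\sigma_e=\sigma_{pq}$ for the transposition of $p$ and $q$. The subject of this article is the spectrum of
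$$H=\sum_{e}x_e\,\sigma_e$$
for generic weights $x_e$. On $(\mathbb C^2)^{\otimes n}$ this is, up to a constant term, the Hamiltonian of the isotropic Heisenberg magnet on $\Gamma$. Put $w=\sum x_e$. In the regular representation, $w-H$ is the Laplacian of a weighted Cayley graph of $S_n$.

Call the distinct eigenvalues of a Hamiltonian its *levels*. A *resonance of order $r$* is an equality $E_1+\dots+E_r=E'_1+\dots+E'_r$ between the sums of two different multisets of levels. The absence of resonances of order two is the condition of *non-degenerate gaps*. It has been a standard hypothesis in theorems on equilibration since [N], and it is expected to hold generically; see [R], and [RP] for higher orders.

Generic simplicity of the spectrum was proved in [KLW] for spin chains with local fields. Generic non-degeneracy of gaps was proved in [Hu] for the full space of local Hamiltonians. These results do not apply to isotropic magnets, which form a proper linear subspace and have degenerate spectrum. For them we know of no earlier proof of the hypothesis, even on a chain. We settle the question for every graph and every representation of $S_n$.

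For a partition $\lambda$ of $n$, let $V_\lambda$ be the irreducible $S_n$-module, $d_\lambda$ its dimension, and $\chi_\lambda$ the trace of a transposition on it. Put
$$P_\lambda(t)=\det\,(t-H\,|\,V_\lambda),$$
and let $\Omega_\lambda$ be the collection of roots of $P_\lambda$. Three kinds of relations always hold. Taking the trace gives
$$\sum_{E\in\Omega_\lambda}E=\chi_\lambda\,w. \tag{1}$$
Tensoring with the sign character gives, for the conjugate partition $\lambda'$,
$$\Omega_{\lambda'}=-\,\Omega_\lambda . \tag{2}$$
Finally, let $\xi_1,\dots,\xi_{n-1}$ be the eigenvalues of $w-H$ on $V_{(n-1,1)}$. Their sum is $2w$. On this module each $1-\sigma_e$ has rank one, so it acts on the exterior algebra as a derivation. The exterior powers are the modules labelled by hooks. Hence
$$\Omega_{(n-k,1^k)}=\{\,w-\xi_{i_1}-\dots-\xi_{i_k}\ :\ i_1<\dots<i_k\,\}. \tag{3}$$

Our Theorem 1 says that the polynomials $P_\lambda$ are irreducible and pairwise distinct. Theorem 2 says that their joint Galois group contains the commutator subgroup of the largest group compatible with (2) and (3). From these we obtain the following statement, whose hypothesis holds for almost all real weights.

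**Corollary.** *Let the $x_e$ be real numbers, algebraically independent over $\mathbb Q$.*

*(a) The eigenvalues of $H$ on $\bigoplus_\lambda V_\lambda$ are pairwise distinct. Every rational linear relation between them follows from (1), (2) and (3).*

*(b) On $(\mathbb C^2)^{\otimes n}$ every eigenspace of $H$ is a single $SU(2)$-multiplet, and the gaps are non-degenerate. If $n\ge11$, the least order of a resonance is $(n-1)(n-3)$.*

The Corollary is proved in §6.

The closest earlier work is that of Liao and Rybnikov [LR] on the Gaudin model, which corresponds to the case when $\Gamma$ is a star. For a single $\lambda$ that is neither a hook nor self-conjugate, they showed that the Galois group contains the alternating group. Their proof uses the cactus group and the classification of triply transitive groups. The permutations constructed in §2 play the part of their Bender–Knuth involutions, and our removable dominoes correspond to their extended corners. We need neither integrability nor that classification. The division of partitions into hooks, self-conjugate ones and the rest also occurs in Marin's description [M] of the Lie algebra generated by transpositions.

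When $\Gamma$ is a path, $P_\lambda$ defines the determinantal hypersurface of the Coxeter generators. It is known to determine the representation [CST], [LW]. For other groups, such hypersurfaces of irreducible representations can be reducible [KV]. Generic irreducibility of Laplace eigenspaces on Cayley graphs is the problem studied in [CLOM]. Theorem 1 settles it for all generating sets of transpositions; for generic simplicity of the $\xi_i$ see [PPP].

&nbsp;

**§1.** We begin with some facts on Young diagrams, for which [JK] is a general reference. A *corner* of $\lambda$ is a removable box. If $a$ is a corner, we call $\lambda-a$ a *constituent* of $\lambda$. The restriction of $V_\lambda$ to $S_{n-1}$ is the sum of the $V_\mu$ over the constituents $\mu$, each taken once. The *content* of the box $a=(i,j)$ is $c_a=j-i$. We realize $V_\lambda$ over $\mathbb R$, with an invariant inner product.

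Let $\nu\subset\lambda$ have $n-2$ boxes. If $\lambda/\nu$ is a domino, exactly one diagram lies strictly between $\nu$ and $\lambda$. Otherwise $\lambda/\nu$ consists of two corners $a,b$, and $|c_a-c_b|\ge2$. In that case there are isometric $S_{n-2}$-embeddings
$$i_a:V_\nu\to V_{\lambda-a}\subset V_\lambda,\qquad i_b:V_\nu\to V_{\lambda-b}\subset V_\lambda .$$

**Proposition 1** ([J], [JK]). *The element $\sigma_{1,n-1}+\dots+\sigma_{n-2,n-1}$ acts as $c_b$ on the image of $i_a$, and as $c_a$ on the image of $i_b$. For a suitable sign of $i_b$ and any unit vector $\psi\in V_\nu$, the transposition $\sigma_{n-1,n}$ acts on the plane with basis $i_a\psi,\ i_b\psi$ by the matrix*
$$S=\begin{pmatrix}\theta&\sqrt{1-\theta^2}\\ \sqrt{1-\theta^2}&-\theta\end{pmatrix},\qquad \theta=\frac1{c_a-c_b}.$$

The only diagrams with no removable domino are the staircases $(r,r-1,\dots,1)$.

A diagram is the union of any two of its constituents. So two different diagrams share at most one constituent. Also, if $\lambda\ne\lambda'$, then no two constituents of $\lambda$ are conjugate to each other, and at most one is self-conjugate. Let $C(\lambda)$ be the set of all constituents of $\lambda$ and of $\lambda'$.

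**Proposition 2.** *(a) A diagram with $n\ge3$ boxes is determined by its set of constituents.*

*(b) If $\lambda$ and $\kappa$ are not hooks and $C(\lambda)=C(\kappa)$, then $\kappa=\lambda$ or $\kappa=\lambda'$.*

*Proof.* (a) Only the case of a single constituent $\mu$ needs attention. Then the diagram is a rectangle. It is a row or a column if $\mu$ is, and otherwise it is the smallest rectangle containing $\mu$.

(b) If both diagrams are self-conjugate, apply (a).

Suppose that $\lambda=\lambda'$ and $\kappa\neq\kappa'$. Every constituent of $\lambda$ is shared with $\kappa$ or $\kappa'$, so $\lambda$ has at most two corners. Every constituent of $\kappa$ is shared with $\lambda$, so $\kappa$ is a rectangle $(s^r)$ with $r,s\ge2$. After conjugating $\kappa$ if necessary, $\lambda$ is obtained by moving the corner of $\kappa$ to the first row. Thus $\lambda=(s+1,s^{r-2},s-1)$. Since $\lambda=\lambda'$, we have $r=s+1\ge3$. Then $\lambda$ has three corners, a contradiction.

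Now suppose that neither diagram is self-conjugate. Then they have equally many corners, and $d_\lambda=d_\kappa$. We may assume that $\lambda>\lambda'$ and $\kappa>\kappa'$ lexicographically. Removing the last box of the last row gives the largest constituent of a diagram, and this operation is weakly order preserving. It therefore takes both $\lambda$ and $\kappa$ to the largest element $\mu$ of $C(\lambda)$.

Assume $\lambda\ne\kappa$. Then one of them, say $\kappa$, is $\mu$ with a new row of length one, and $\lambda$ is $\mu$ with its last row lengthened. If the last part of $\mu$ exceeded one, $\kappa$ would have more corners than $\lambda$. Hence $\lambda=(\rho,2)$ and $\kappa=(\rho,1,1)$, where $\rho$ has $l\ge1$ parts. Put $\beta_i=\rho_i+l+2-i\ge4$. The dimension formula gives
$$\frac{d_\kappa}{d_\lambda}=\prod_{i=1}^l\frac{(\beta_i-1)(\beta_i-2)}{\beta_i(\beta_i-3)}>1,$$
again a contradiction. $\square$

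&nbsp;

**§2.** Until §6 the $x_e$ are independent complex variables. Let $U$ be the set of points $x$ where each $P_\lambda$, taken separately, has simple roots. Suppose that $U$ is non-empty, and choose a base point in it. Continuation along loops in $U$ permutes each $\Omega_\lambda$. The resulting group $G$ is the Galois group of $\prod_\lambda P_\lambda$ over $\mathbb C(x)$; see [H]. It does not change if a further hypersurface is removed from $U$.

In this section $\Gamma$ is a tree with $n\ge3$ vertices. We assume that for trees with fewer vertices the polynomials $P_\mu$ are irreducible and pairwise distinct. Number the vertices so that $n-1$ and $n$ are leaves, with neighbours $p,q\le n-2$. The case $p=q$ is allowed. Write
$$H=H_0+y\,\sigma_{p,n-1}+z\,\sigma_{qn},$$
where $H_0\in\mathbb CS_{n-2}$ depends on the remaining variables, denoted by $u$.

By the branching rule,
$$P_\lambda|_{z=0}=\prod_\mu P_\mu , \tag{4}$$
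with $\mu$ running over the constituents of $\lambda$. So $U$ contains a generic point of the hyperplane $z=0$. We take the base point there. Then
$$\Omega_\lambda=\bigsqcup_\mu\Omega_\mu . \tag{5}$$
Loops in this hyperplane give a subgroup $G_*\subset G$, which is the Galois group for the tree without the vertex $n$. The parts of (5) are its orbits on $\Omega_\lambda$.

Choose $u$ real and generic. In particular, the roots of all the $P_\nu$ with $|\nu|=n-2$ are then distinct. For small $y,z$, the roots of $P_\lambda$ gather in *clusters*, one near each root $\varepsilon$ of each $P_\nu$ with $\nu\subset\lambda$. We call $\nu$ the *type* of the cluster.

Let the base point be $(u,y_0,0)$ with $y_0\ne0$ small. There a cluster of type $\nu$ has exactly one element in each $\Omega_\mu$ with $\nu\subset\mu\subset\lambda$. It has one element if $\lambda/\nu$ is a domino, and two elements otherwise.

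**Proposition 3.** *For any two corners $a\ne b$ of $\lambda$ there is $\tau_{ab}\in G$ which preserves every cluster in $\Omega_\lambda$ and exchanges the two elements of some cluster of type $\lambda-a-b$.*

*Proof.* Put $\nu=\lambda-a-b$. For a root $\varepsilon$ of $P_\nu$, let $\psi\in V_\nu$ be a unit eigenvector of $H_0$. The $\varepsilon$-eigenspace of $H_0$ in $V_\lambda$ is the plane with basis $i_a\psi,\ i_b\psi$. For $r\le n-2$ put
$$\alpha_r(\varepsilon)=\langle i_a\psi,\ \sigma_{r,n-1}\,i_a\psi\rangle-\langle i_b\psi,\ \sigma_{r,n-1}\,i_b\psi\rangle .$$

We first show that these numbers are non-zero. The sum over $\varepsilon$ of the first inner product is the trace of the compression of $\sigma_{r,n-1}$ to the image of $i_a$. Conjugation by $S_{n-2}$ shows that this trace does not depend on $r$. By Proposition 1 it equals $d_\nu c_b/(n-2)$. The second inner product is treated in the same way, so
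$$\sum_\varepsilon\alpha_r(\varepsilon)=\frac{d_\nu\,(c_b-c_a)}{n-2}\ne0. \tag{6}$$

The orthogonal projector onto $\psi$ is the adjugate of $\varepsilon-H_0$ on $V_\nu$, divided by $\partial_tP_\nu(\varepsilon)$. Hence $\alpha_r(\varepsilon)\,\partial_tP_\nu(\varepsilon)=g_r(\varepsilon,u)$ for a polynomial $g_r(t,u)$. By (6), this polynomial is not divisible by $P_\nu$. Since $P_\nu$ is irreducible, their resultant in $t$ is a non-zero polynomial in $u$. As $u$ is generic, every $\alpha_r(\varepsilon)$ is non-zero.

Now fix $\varepsilon$. The transposition $\sigma_{r,n-1}$ preserves $V_{\lambda-a}$ and $V_{\lambda-b}$. So its compression to our plane is a diagonal matrix $D_r$, whose entries differ by $\alpha_r$. Since $\sigma_{qn}=\sigma_{n-1,n}\,\sigma_{q,n-1}\,\sigma_{n-1,n}$, the compression of $\sigma_{qn}$ is $SD_qS$.

The spectral projector of the cluster is holomorphic in $y,z$ near the origin. In a suitable holomorphic basis of its image, $H$ has the matrix
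$$\varepsilon+yD_p+z\,SD_qS+O(|y|^2+|z|^2);$$
see [K, Chapter II]. The squared difference of the two roots in the cluster is therefore a holomorphic function
$$\delta(y,z)=\alpha_p^2\,y^2+2(2\theta^2-1)\,\alpha_p\alpha_q\,yz+\alpha_q^2\,z^2+\text{terms of higher degree}.$$

We have $0<|\theta|\le\frac12$ and $\alpha_p\alpha_q\neq0$, so the displayed quadratic form is non-degenerate. By Rouché's theorem, $\delta(y_0,z)$ has a simple zero $z_0=O(y_0)$ when $y_0$ is small.

The complex line $\{(u,y_0,z)\}$ contains the base point, so only finitely many of its points lie outside $U$. In this line take a small loop from $z=0$ which goes once around $z_0$ and around no other such point. It preserves all the clusters, and it changes the sign of $\sqrt\delta$. $\square$

&nbsp;

**§3.** We return to an arbitrary connected graph.

**Theorem 1.** *The polynomials $P_\lambda$ are irreducible in $\mathbb C[x,t]$ and pairwise distinct.*

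*Proof.* These polynomials are monic in $t$. So it is enough to prove both assertions after setting $x_e=0$ outside a spanning tree.

For trees we use induction on $n$. With one or two vertices the polynomials are $t$ and $t\mp x$. Let $n\ge3$. By (4), each $P_\lambda$ has distinct roots. The group $G_*$ is transitive on each part of (5), and $\tau_{ab}$ takes an element of $\Omega_{\lambda-a}$ into $\Omega_{\lambda-b}$. Thus $G$ is transitive on $\Omega_\lambda$, and $P_\lambda$ is irreducible.

By (4), the polynomial $P_\lambda$ determines the constituents of $\lambda$. By Proposition 2(a) it determines $\lambda$. $\square$

&nbsp;

**§4.** Put $\Xi=\{\xi_1,\dots,\xi_{n-1}\}$. For a diagram $\lambda$ which is not a hook, define a set $X_\lambda$ and a group $M_\lambda$ as follows.

- If $\lambda\ne\lambda'$, let $X_\lambda=\Omega_\lambda$ and $M_\lambda=\operatorname{Sym}(\Omega_\lambda)$.
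- If $\lambda=\lambda'$, let $X_\lambda$ be the set of pairs $\{E,-E\}$ in $\Omega_\lambda$. Here $E\neq0$ by Theorem 1. Let $M_\lambda$ be the group of permutations of $\Omega_\lambda$ commuting with $E\mapsto-E$.

By (2) and (3), the group $G$ embeds in
$$M=\operatorname{Sym}(\Xi)\times\prod_\lambda M_\lambda ,$$
where $\lambda$ runs over the non-hooks up to conjugation. Put $L_\lambda=[M_\lambda,M_\lambda]$. For $\lambda\ne\lambda'$ this is $\operatorname{Alt}(X_\lambda)$. For $\lambda=\lambda'$ it is the extension of $\operatorname{Alt}(X_\lambda)$ by the group of even sign changes.

**Theorem 2.** *The group $G$ contains $[M,M]=\operatorname{Alt}(\Xi)\times\prod_\lambda L_\lambda$, and this is its commutator subgroup. Moreover, $G$ maps onto $\operatorname{Sym}(\Xi)$.*

The proof occupies this section and the next. The group of a spanning tree is a subgroup of $G$, so we again assume that $\Gamma$ is a tree and use induction on $n$.

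The last assertion is trivial for $n=2$. For $n\ge3$, the group $G$ is transitive on $\Xi$, while $G_*$ fixes one element and permutes the others arbitrarily. So $G$ maps onto $\operatorname{Sym}(\Xi)$. This proves the theorem for $n\le4$, because $M_{(2,2)}$ is abelian.

For $n=5$ the only non-hook up to conjugation is $(3,2)$. The image of $G$ in $M_{(3,2)}=S_5$ is transitive. Its order is divisible by $3$, since $G_*$ has an orbit of size three. So this image contains $A_5$. Then $[G,G]\subset A_4\times A_5$ maps onto both factors. They have no common non-trivial quotient, so equality holds.

From now on let $n\ge6$. For non-hooks, $|X_\lambda|$ equals $5$ with five boxes, and $5$, $8$ or $9$ with six boxes. A non-hook with seven boxes has dimension at least $14$, and every larger non-hook contains one. Hence
$$|X_\lambda|\ge5,\qquad |X_\lambda|\ne6\qquad\text{whenever }|\lambda|\ge5, \tag{7}$$
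and $|X_\lambda|\ge7$ if in addition $\lambda=\lambda'$. In this range $L_\lambda$ is perfect, and its only simple quotient is $\operatorname{Alt}(X_\lambda)$.

By induction, $G_*$ contains $L_\mu$ for each non-hook $\mu$ with $n-1$ boxes. This subgroup moves only the parts $\Omega_\mu$ and $\Omega_{\mu'}$ in (5).

If $\lambda$ is a square, its only constituent $\mu$ is a self-conjugate non-hook, and $\Omega_\lambda=\Omega_\mu$. So the image of $G$ in $M_\lambda$ contains $L_\lambda$. We now prove the same for the other non-hooks.

**Proposition 4.** *If $\lambda$ is neither a hook nor a square, the image of $G$ in $\operatorname{Sym}(X_\lambda)$ contains $\operatorname{Alt}(X_\lambda)$.*

*Proof.* Call a constituent *ordinary* if it is neither a hook nor self-conjugate. We check that $\lambda$ has one. If $\lambda=\lambda'$, remove any corner off the diagonal. If $\lambda$ is a rectangle, its constituent is ordinary. In the remaining case there are at least two constituents, of which at most one is self-conjugate and at most one is a hook. If there are exactly two and one is a hook, then $\lambda$ is $(n-2,2)$ up to conjugation, and $(n-3,2)$ is ordinary.

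Join two points of $X_\lambda$ if both are moved by one $3$-cycle in the image of $G$. Call the connected components *blocks*. The $3$-cycles supported in a block generate its alternating group, so we must show that there is only one block.

For an ordinary constituent $\mu$, the group $L_\mu$ acts on $X_\lambda$ as the alternating group of the image of $\Omega_\mu$. That image therefore lies in one block. Since $G$ permutes the blocks transitively, each has at least five points.

We claim that there are a corner $a$ and a block $B$ such that $B$ contains the image of $\Omega_{\lambda-a}$ and the image of some whole cluster.

If $\lambda=\lambda'$, take a corner $a$ off the diagonal, with mirror image $a'$. The sets $\Omega_{\lambda-a}$ and $\Omega_{\lambda-a'}$ have the same image, lying in one block. Their union contains the clusters of type $\lambda-a-a'$.

If $\lambda\ne\lambda'$, then $\lambda$ has a removable domino. Let $a$ be the corner of $\lambda$ in it. We can arrange that $\mu=\lambda-a$ is not a hook. Indeed, otherwise $a=(2,2)$ and $\lambda$ is $(n-2,2)$ up to conjugation, and we use the domino at the end of the long row instead. The set $\Omega_\mu$ contains a one-element cluster. If $\mu\ne\mu'$, then $\Omega_\mu$ lies in a block, as required.

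Suppose that $\mu=\mu'$, and let $B$ be a block meeting $\Omega_\mu$. The group $L_\mu$ is transitive on $\Omega_\mu$ and fixes the other points of $\Omega_\lambda$. If $B$ has a point outside $\Omega_\mu$, then $L_\mu$ preserves $B$, so $B\supset\Omega_\mu$. Otherwise $B$ contains two points $E,F\in\Omega_\mu$ with $F\ne\pm E$. The stabilizer of $E$ in $L_\mu$ preserves $B$ and is transitive on $\Omega_\mu\setminus\{\pm E\}$. The same holds with $F$ in place of $E$. So again $B\supset\Omega_\mu$, and the claim is proved.

The block $B$ contains an orbit of $G_*$, so it is preserved by $G_*$. It contains the image of a cluster, so it is preserved by each $\tau_{ab}$. Hence $B$ meets the image of $\Omega_{\lambda-b}$ for every corner $b$, and therefore contains that image. Thus $B=X_\lambda$. $\square$

&nbsp;

**§5.** It remains to find the sign changes, and to separate the factors of $M$ from one another.

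**Proposition 5.** *If $\lambda=\lambda'$ is neither a hook nor a square, the image $G_\lambda$ of $G$ in $M_\lambda$ contains $L_\lambda$.*

*Proof.* Identify $X_\lambda$ with $\{1,\dots,m\}$, where $m\ge7$. Let $T\subset\{\pm1\}^m$ be the group of sign changes in $G_\lambda$. By Proposition 4 it is invariant under $A_m$.

Suppose that $T$ contains a non-constant vector. Its product with its image under a suitable $3$-cycle has exactly two entries $-1$. So $T$ contains all even sign changes. Since $[G_\lambda,G_\lambda]\subset L_\lambda$ maps onto $A_m$, we get $G_\lambda\supset L_\lambda$.

Suppose instead that $T$ consists of constant vectors. Then each $3$-cycle in $A_m$ has a unique lift of order three in $G_\lambda$. Let $g_i$ be the lift of $(1\,2\,i)$, for $3\le i\le m$.

Take a corner $a$ off the diagonal and put $\mu=\lambda-a$. The lifts of the $3$-cycles supported in the image of $\Omega_\mu$ lie in $L_\mu$. An element of $L_\mu$ which preserves a pair $\{E,-E\}$ fixes $E$. Since $A_m$ is $4$-transitive, any two of the $g_i$ lie in a common conjugate of $L_\mu$, which has the same property.

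Choose a root $E_1$ in the first pair. By that property, $E_2=g_iE_1$ does not depend on $i$. Put $E_i=g_iE_2$. Then $g_i$ permutes $E_1,E_2,E_i$ cyclically and fixes the other $E_j$. So the $g_i$ generate a group $N$ acting as the alternating group on $\Omega^+=\{E_1,\dots,E_m\}$.

The group $N$ contains the lifts of all $3$-cycles, so it is normal in $G_\lambda$ and contains $L_\mu$. Its orbits are $\Omega^+$ and $\Omega^-=-\Omega^+$. Every element of $G_\lambda$ either preserves them or exchanges them.

We may assume that $\Omega_\mu\subset\Omega^+$, so that $\Omega_{\mu'}\subset\Omega^-$. The group $G_*$ preserves $\Omega_\mu$, hence also $\Omega^+$. Thus each part of (5) lies in $\Omega^+$ or in $\Omega^-$.

On the other hand, $\tau_{aa'}$ exchanges $\Omega^+$ and $\Omega^-$ while preserving every cluster. So every cluster meets both sets. In particular $\lambda$ has no removable domino, and is a staircase with at least three corners. Two parts $\Omega_{\lambda-b}$ and $\Omega_{\lambda-c}$ then lie in the same set $\Omega^\pm$. A cluster of type $\lambda-b-c$ misses the other set, a contradiction. $\square$

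*End of the proof of Theorem 2.* Put $G'=[G,G]$. We have shown that $G'$ maps onto every factor of $[M,M]$, and these factors are perfect.

By a lemma of Ribet [Ri], it suffices to show that $G'$ maps onto the product of any two factors. Indeed, the kernel of the projection to any one factor then maps onto each other factor. Iterated commutators of these kernels give each factor by itself.

Suppose that this fails for some pair. By Goursat's lemma, $G'$ acts with the same kernel on two of the sets $\Xi,\ X_\lambda$. Their alternating groups are then isomorphic. So the two sets have the same size, which is not $6$ by (7). Hence there is a unique $G'$-equivariant bijection between them. Since $G'$ is normal in $G$, uniqueness makes this bijection $G$-equivariant.

Now restrict to $G_*$. For a non-hook $\mu$ with $n-1$ boxes, $L_\mu$ acts trivially on $\Xi$. It acts non-trivially on $X_\lambda$ exactly when $\mu\in C(\lambda)$. Every $C(\lambda)$ contains a non-hook, so neither of our sets is $\Xi$. They are thus $X_\lambda$ and $X_\kappa$ with $\kappa\ne\lambda,\lambda'$, and $C(\lambda)$ and $C(\kappa)$ contain the same non-hooks.

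The points of $X_\lambda$ fixed by all the $L_\mu$ come from the hook constituent of $\lambda$, if there is one. By (3), they correspond to the $k$-subsets of an $(n-2)$-element set or, when $\lambda=\lambda'$, to its splittings into two halves. The group $G_*$ induces the full symmetric group on that set. The stabilizer of a $k$-subset has orbits of sizes $k$ and $n-2-k$ on it, and the stabilizer of a splitting is transitive. In either case a point stabilizer determines the hook up to conjugation.

Therefore $C(\lambda)=C(\kappa)$, contrary to Proposition 2(b). $\square$

&nbsp;

**§6.** We now prove the Corollary. Form a list of algebraic functions consisting of

- $\xi_1,\dots,\xi_{n-1}$;
- all but one of the roots of $P_\lambda$, for one $\lambda$ from each pair $\lambda\ne\lambda'$ of non-hooks;
- one root from each pair $\{E,-E\}$ in $\Omega_\lambda$, for each self-conjugate non-hook $\lambda$.

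Relations (1), (2) and (3) express every eigenvalue through this list.

**Proposition 6.** *The functions in the list are linearly independent over $\mathbb C$.*

*Proof.* The relations among the $\xi_i$ form a $\operatorname{Sym}(\Xi)$-submodule of $\mathbb C^\Xi$. The $\xi_i$ are distinct and have non-zero sum, so this submodule is zero.

For $n=4$ the list has one more element, a root of $P_{(2,2)}$. It spans a $G$-stable line and is not fixed by $G$. The only stable line in the span of $\Xi$ is $\mathbb Cw$, so this root is outside that span.

Let $n\ge5$. Take a linear relation, and let $F_\lambda$ be the sum of its terms coming from a non-hook $\lambda$. The subgroup $L_\lambda\subset G$ fixes all the other terms, so it fixes $F_\lambda$.

If $\lambda\ne\lambda'$, regard the coefficients of $F_\lambda$ as a vector in $\mathbb C^{\Omega_\lambda}$, with zero at the omitted root. The vectors with sum zero form a non-trivial irreducible $L_\lambda$-module. It maps injectively to the splitting field, because the roots are distinct. So the component of our vector in this module is invariant, and hence zero. The vector is then constant, and hence zero as well.

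If $\lambda=\lambda'$, consider the signed permutation module of $L_\lambda$, of dimension $|X_\lambda|$. It is irreducible, because the even sign changes act on its coordinate lines by distinct characters, and these lines are permuted transitively. It is non-trivial, and its map to the splitting field is non-zero. So the coefficients of $F_\lambda$ vanish again.

Only the $\xi_i$ remain, and they are independent. $\square$

The $P_\lambda$ have rational coefficients. Substituting algebraically independent numbers for the $x_e$ therefore extends to an embedding of their splitting field over $\mathbb Q(x)$ into $\mathbb C$. Part (a) of the Corollary follows from Theorem 1 and Proposition 6.

For part (b), recall that $(\mathbb C^2)^{\otimes n}$ is the sum, over $0\le k\le n/2$, of $V_{(n-k,k)}$ tensored with the multiplet of spin $n/2-k$. So (a) gives the assertion on eigenspaces. Write $d_k$ and $\chi_k$ for $d_\lambda$ and $\chi_\lambda$ when $\lambda=(n-k,k)$.

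A resonance gives, after cancellation, a non-zero integer relation $\sum m_EE=0$ with $\sum m_E=0$. Its order is then $\frac12\sum|m_E|$. The diagrams $(n-k,k)$ with $k\ge2$ are non-hooks, and no two of them are conjugate. By Proposition 6, $m_E$ has a constant value $m_k$ on each $\Omega_{(n-k,k)}$. In view of (1), the resonances correspond exactly to the non-zero integer solutions of
$$\sum_k m_kd_k=0,\qquad \sum_k m_k(d_k-\chi_k)=0 .$$
For $k=0,1,2$ we have
$$d_k=1,\quad n-1,\quad \tfrac12n(n-3)\qquad\text{and}\qquad d_k-\chi_k=0,\quad 2,\quad 2(n-3).$$

For $n\le3$ there are no non-zero solutions. Let $n\ge4$. The solutions with $m_k=0$ for all $k\ge3$ are
$$m_0=\tfrac12(n-2)(n-3)\,m_2,\qquad m_1=-(n-3)\,m_2 .$$
They have order $(n-1)(n-3)\,|m_2|\ge3$. A solution with $m_k\ne0$ for some $k\ge3$ has order at least $d_k\ge5$. So the gaps are non-degenerate for every $n$.

It remains to check that $d_k>(n-1)(n-3)$ when $n\ge11$ and $3\le k\le n/2$. For $n=11$ these dimensions are $110,165,132$. For $n=12$ they are $154,275,297,132$.

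Let $n\ge13$. The inequality holds for $d_3=n(n-1)(n-5)/6$. For $k\ge4$, restrict to $S_{n-1}$ if $k<n/2$, and to $S_{n-2}$ if $k=n/2$. The restriction has two components, each with second row of length at least three. By induction,
$$d_k>2(n-3)(n-5)>(n-1)(n-3).$$
This completes the proof of the Corollary. $\square$

We end with two remarks. On $(\mathbb C^N)^{\otimes n}$ with $N\ge3$ and $n\ge3$, the gaps of a generic $H$ are degenerate, since (3) gives
$$w+(w-\xi_1-\xi_2)=(w-\xi_1)+(w-\xi_2).$$
Part (a) of the Corollary describes all resonances of these $SU(N)$ magnets too.

Theorem 2 does not determine the subgroup $G/[M,M]$ of the elementary abelian $2$-group $M/[M,M]$. In particular, we have not decided whether the group of an individual non-hook $\lambda\ne\lambda'$ is alternating or symmetric. This does not affect the linear relations.

&nbsp;
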